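\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Con}[Th]{Construction}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Weight zero motivic cohomology via polydiscs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Molokov and Vologodsky which identifies the integral cdh-cohomology of a scheme over a trivially valued field with the singular cohomology of its Berkovich analytification. The only analytic input is one homotopy, given by Gauss norms of Taylor series. The rest is induction on dimension. We also recover their computations of $\RHom(\underline{G},\Z)$ and $\RHom(\underline{A},\underline{B})$.
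\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Algebraic cohomology groups can often be read off from an analytic space. For weight zero, the relevant space is Berkovich's analytification $X^{an}$ with respect to the trivial absolute value. If $X$ is a complex variety, Berkovich \cite{BerTate} showed that $H^*(|X^{an}|,\mathbb{Q})$ is the weight zero part of $H^*(X(\mathbb{C}),\mathbb{Q})$. The motivic counterpart of these groups is cdh-cohomology with constant coefficients; see \cite{BPS} for a recent Hodge-theoretic treatment. Molokov and Vologodsky \cite[Theorem 1.1]{MV} compared the two integrally.

\begin{Th}\label{main}
Let $k$ be a trivially valued field admitting resolution of singularities. For every scheme $X$ locally of finite type over $k$, there is a canonical quasi-isomorphism
\[
C^\bullet(|X^{an}|,\Z)\to R\Gamma_{cdh}(X,\Z),
\]
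where the source is the complex of singular cochains.
\end{Th}

The argument of \cite{MV} has four ingredients: descent of singular cochains for Nisnevich squares and abstract blow-ups, Voevodsky's descent theorem for cd-structures, Thuillier's retraction onto the skeleton of a toroidal embedding \cite{THU}, and the cohomology of homotopy invariant presheaves with transfers.

We keep the plan of comparing the two sides on smooth varieties and then passing to singular ones. Of the four ingredients, we retain only descent for one blow-up square for each variety. In particular, Nisnevich descent for singular cochains is never needed. All the topology comes from a single homotopy, which inflates a point to the Gauss point of a small polydisc and then flattens the polydisc onto a given smooth subvariety. It shows that smooth varieties have contractible analytifications, and it leads to the following statement.

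\begin{Prop}\label{intro_cof}
Let $k$ be as above, let $Y$ be an open subscheme of a smooth projective $k$-scheme, and let $Z\subset Y$ be closed. Then $|Z^{an}|\subset |Y^{an}|$ is a cofibration.
\end{Prop}

This gives excision for the blow-ups that we use. In \cite[Section 4]{MV} descent is deduced from Mayer--Vietoris sequences for covers by subspaces. Since \'etale maps and blow-ups need not be injective on analytifications, that step calls for an additional argument, and Proposition~\ref{intro_cof} supplies the part we need.

Several of the ideas are borrowed. Contractibility in the smooth case is due to Berkovich \cite{BerI} and Thuillier \cite{THU}. The inflating half of our homotopy is the initial part of theirs, and a similar inflation is used by Hrushovski and Loeser \cite{HL}. Lemma~\ref{smooth_cdh} is due to Suslin and Voevodsky \cite{SV}. We prove everything we need from this list. What we add is the flattening, and the induction which derives Proposition~\ref{intro_cof} from it.

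The other two theorems in the introduction of \cite{MV} concern the presheaf with transfers $\underline{G}$ represented by a commutative algebraic group $G$. We recover them as well; the notation is recalled in Section~\ref{Sec5}.

\begin{Th}\label{appl}
\begin{enumerate}
\item Let $G$ be a connected commutative algebraic group over a field $k$ of characteristic $0$. Then $\RHom_{Sh_{Nis}(cor_k)}(\underline{G},\Z)\simeq 0$. If $G$ is semi-abelian, the same holds in $\mathbf{DM}^{\mathrm{eff},-}_{Nis}(k,\Z)$.
\item For abelian varieties $A$ and $B$ over $k$, we have $\RHom_{\mathcal{PS}h_{tr}}(\underline{A},\underline{B})\simeq\Hom(A,B)$.
\end{enumerate}
\end{Th}

Section~\ref{Sec2} contains what we need about the cdh-topology. In Section~\ref{Sec3} we construct the homotopy and prove Proposition~\ref{intro_cof}. Theorem~\ref{main} is proved in Section~\ref{Sec4}. Section~\ref{Sec5}, on which the earlier sections do not depend, treats Theorem~\ref{appl}.

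\section{Cdh-topology}\label{Sec2}

Resolution of singularities is understood in the usual sense of \cite[Definition 3.4]{FV}, with no normal crossings condition:
\begin{itemize}
\item[(R1)] every integral $k$-variety receives a proper birational morphism from a smooth variety;
\item[(R2)] every proper birational morphism to a smooth variety $Y$ is dominated by a tower of blow-ups of $Y$ along smooth nowhere dense centers.
\end{itemize}
A projective integral variety $Z$ then has a projective resolution. Indeed, choose $Z_1\to Z$ by (R1), a birational $Z_2\to Z_1$ with $Z_2$ projective by Chow's lemma, and $Z_3\to Z_2\to Z_1$ by (R2). Then $Z_3$ is smooth and is projective over $Z_1$, hence over $Z_2$, hence over $k$.

An \emph{abstract blow-up square} is a cartesian square
\begin{equation}\label{square}
\vcenter{\xymatrix{E\ar[r]\ar[d] & Y\ar[d]^p\\ Z\ar[r] & X}}
\end{equation}
with $Z\subset X$ closed and $p$ proper and an isomorphism over $X\setminus Z$. The cdh-topology on schemes locally of finite type over $k$ is generated by the Nisnevich covers and the families $\{Y\to X,\ Z\to X\}$. We fix an injective resolution $\Z\to I^\bullet$ of the sheaf of locally constant functions, so that $R\Gamma_{cdh}(X,\Z)=I^\bullet(X)$. We use two basic facts about schemes of finite type.
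\begin{itemize}
\item[(C1)] For a square \eqref{square}, the sequence $0\to I^\bullet(X)\to I^\bullet(Y)\oplus I^\bullet(Z)\to I^\bullet(E)\to0$ is exact \cite[Lemma 12.1]{SV}. In particular, $I^\bullet(X)=I^\bullet(X_{red})$.
\item[(C2)] Every cdh-cover of an integral scheme $X$ has a refinement $U\to X'\to X$, where $X'\to X$ is a proper cdh-cover and $U\to X'$ is a Nisnevich cover \cite[Proposition 5.9]{SV}.
\end{itemize}

We call a variety \emph{standard} if it is a non-empty open subscheme of a connected smooth projective variety.

\begin{Lemma}\label{resolve}
Every non-empty reduced quasi-projective $X$ fits in a square \eqref{square} in which $Y$ is a finite disjoint union of standard varieties and $\dim Z,\ \dim E<\dim X$. Every scheme locally of finite type over $k$ has a cdh-cover by standard varieties.
\end{Lemma}

\begin{proof}
Take projective resolutions of the irreducible components of a projective closure of $X$, and restrict their disjoint union to $X$. The resulting map is an isomorphism over a dense open set; let $Z$ be its complement. The second claim reduces to the affine case, where it follows from the first by induction on dimension.
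\end{proof}

\begin{Lemma}\label{smooth_cdh}
If $Y$ is a smooth variety, then $H^i(Y):=H^i_{cdh}(Y,\Z)$ vanishes for $i>0$.
\end{Lemma}

\begin{proof}
We use induction on $i$ and then on $\dim Y$, with $Y$ connected.

A blow-up $Y'\to Y$ along a smooth center $Z$ is injective on $H^i$. This follows from (C1), because $H^i(Z)=0$ and $H^{i-1}(Z)\to H^{i-1}(E)$ is onto. The latter map is bijective for $i=1$, as $E$ is a projective bundle over $Z$, and has zero target for $i>1$.

A Nisnevich cover $U\to Y$ is also injective on $H^i$. The groups $H^q$ with $0<q<i$ vanish on the fiber powers of $U$, so by the \v Cech spectral sequence it suffices to see that $\check H^i(U/Y,\Z)=0$. Locally constant functions on an \'etale $Y$-scheme are the same as functions on its generic fiber. Over the generic point the cover has a section, so the \v Cech complex is exact in positive degrees.

Any class in $H^i(Y)$ dies on some cdh-cover. A proper cdh-cover of $Y$ contains a closed subvariety birational to $Y$. So by (C2) and (R2) the class dies on a Nisnevich cover of a tower of blow-ups along smooth centers. It is therefore zero.
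\end{proof}

\section{Berkovich analytification}\label{Sec3}

\subsection{Reminder on analytifications and cofibrations}

From now on $X^{an}$ denotes the underlying topological space. For $X=\Spec R$ it consists of the multiplicative semi-norms $f\mapsto|f(x)|$ on $R$ which are trivial on $k$, with the topology of pointwise convergence. Open and closed immersions induce open and closed embeddings, and proper morphisms induce closed maps. If $X$ is quasi-projective, then $X^{an}$ is locally compact, $\sigma$-compact and Hausdorff, and it is compact if $X$ is projective \cite[\S\S3.4--3.5]{BerI}.

A pair $(Y,Z)$, with $Y$ quasi-projective and $Z\subset Y$ closed, will be called \emph{good} if $Z^{an}\subset Y^{an}$ is a cofibration, that is, has the homotopy extension property. The space $Y^{an}$ is normal, and $Z^{an}$ is a closed $G_\delta$ in it because its complement is $\sigma$-compact. Two classical facts about cofibrations therefore read as follows.
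\begin{itemize}
\item[(T1)] (Str\o m \cite[Theorem 2]{Strom}, together with Urysohn's lemma.) The pair $(Y,Z)$ is good if and only if there are an open set $N\supset Z^{an}$ and a homotopy $N\times[0,1]\to Y^{an}$, stationary on $Z^{an}$, from the inclusion to a map into $Z^{an}$.
\item[(T2)] (Lillig \cite{Lillig}.) If $(Y,Z)$, $(Y,Z')$ and $(Y,Z\cap Z')$ are good, then so is $(Y,Z\cup Z')$.
\end{itemize}
If $(Y,Z)$ is good and $V\subset Y$ is open, then $(V,Z\cap V)$ is good: in (T1), replace $N$ by the open set of points whose whole path lies in $V^{an}$.

\subsection{The case of a smooth pair}

Let $Y$ be a connected smooth projective variety of dimension $n$, and let $W\subset Y$ be a smooth closed subscheme, possibly empty. We cover $Y$ by finitely many \emph{charts}. These are affine open sets $U=\Spec R$ with an \'etale map $(t_1,\dots,t_n)\colon U\to\mathbb{A}^n$, such that $W\cap U$ is either empty or defined by $t_1=\dots=t_m=0$. The closed sets
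\[
U^\beth=\{x\in U^{an}: |f(x)|\le1\text{ for all }f\in R\}
\]
cover $Y^{an}$, by the valuative criterion. On $U^\beth$ put $\delta(x)=\max|g(x)|$, where $g$ runs over generators of the ideal of $W\cap U$. This defines a continuous function $\delta\colon Y^{an}\to[0,1]$ with zero set $W^{an}$. If $W$ is empty, then $\delta=1$.

\begin{Con}
Let $x\in Y^{an}$ and $0\le r\le\min(\frac12,2\delta(x))$. Represent $x$ by a point $a\in Y(K)=Y(K^\circ)$, where $K$ is a complete, algebraically closed, non-trivially valued extension of $k$ with valuation ring $K^\circ$. Let $B(a,r)$ be the set of $b\in Y(K^\circ)$ congruent to $a$ modulo the ideal $\{c:|c|\le r\}$, and put
\[
D(a,r)=\{b\in B(a,r):\delta(b)\le 2\delta(a)-r\}.
\]
Given a chart with $x\in U^\beth$, we define $h(x,r)$ by
\[
|f(h(x,r))|=\sup_{b\in D(a,r)}|f(b)|,\qquad f\in R.
\]
\end{Con}

\begin{Lemma}\label{key}
This defines a continuous map $h$ to $Y^{an}$, independent of all choices. Moreover:
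\begin{enumerate}
\item $h(x,0)=x$;
\item $h(x,2\delta(x))\in W^{an}$ if $\delta(x)\le\frac14$;
\item if $W$ is empty and $r>0$, then $h(x,r)$ lies over the generic point of $Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since the chart is \'etale, there is a unique $k$-algebra map
\[
R\to R[[u_1,\dots,u_n]],\qquad f\mapsto\sum_\alpha f_\alpha u^\alpha,
\]
with $f_0=f$ and $t_i\mapsto t_i+u_i$. For $u\in K^n$ with all $|u_i|<1$, the formula $f\mapsto\sum f_\alpha(a)u^\alpha$ gives a point $a+u\in U(K^\circ)$. By \'etaleness it is the only point with coordinates $t(a)+u$ and with the same reduction as $a$. Hence $B(a,r)=\{a+u:|u_i|\le r\text{ for all }i\}$. Recall also that the supremum of a power series on a polydisc is its Gauss norm, which is multiplicative. There are two cases.

\emph{Suppose $r\le\delta(x)$.} Every $b\in B(a,r)$ satisfies $\delta(b)\le\delta(a)\le2\delta(a)-r$. So $D(a,r)=B(a,r)$, and
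\begin{equation}\label{inflate}
|f(h(x,r))|=\max_\alpha|f_\alpha(x)|\,r^{|\alpha|}.
\end{equation}

\emph{Suppose $r\ge\delta(x)$.} Then $W$ meets $U$, and $a'=a+(-t_1(a),\dots,-t_m(a),0,\dots,0)$ is a point of $W$ in $B(a,r)$. Put $s=2\delta(x)-r\in[0,r]$. Then $D(a,r)$ is the polydisc centered at $a'$ with radius $s$ in the first $m$ directions and $r$ in the others. So
\begin{equation}\label{flatten}
|f(h(x,r))|=\max_\alpha|f_\alpha(a')|\,s^{\alpha_1+\dots+\alpha_m}\,r^{\alpha_{m+1}+\dots+\alpha_n}.
\end{equation}
For $g\in R$ we have $g(a')=\sum_{\beta\in\mathbb{N}^m}g_\beta(a)(-t(a))^\beta$. The partial sums are values at $a$ of fixed elements of $R$, and the term of index $\beta$ has norm at most $2^{-|\beta|}$. Thus $|g(a')|$ depends only on $x$ and is a uniform limit of continuous functions of $x$.

In both cases $h(x,r)$ is a multiplicative semi-norm that does not depend on $K$ or $a$. It does not depend on the chart either, because $D(a,r)$ does not, and any two charts containing the reduction of $a$ contain a smaller such chart. In \eqref{inflate} and \eqref{flatten}, the term of index $\alpha$ is continuous in $(x,r)$ and at most $2^{-|\alpha|}$, so the maximum is continuous. Hence $h$ is continuous on each member of a finite closed cover of its domain, and so it is continuous.

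Claim (1) holds because $D(a,0)=\{a\}$, and (2) because $D(a,2\delta(a))\subset W(K^\circ)$. For (3), note that $\sum f_\alpha(a)u^\alpha$ is the image of $f$ in the completed local ring of $U_K$ at $a$. This ring is flat over the domain $R$, so the image is non-zero when $f\ne0$. Then \eqref{inflate} is positive for $r>0$.
\end{proof}

\begin{Cor}\label{contract}
If $V\subset Y$ is a non-empty open subscheme, then $V^{an}$ is contractible. The contraction commutes with all automorphisms of $Y$ that preserve $V$.
\end{Cor}

\begin{proof}
Take $W=\emptyset$. As $r$ goes from $0$ to $\frac12$, the map $h$ deforms $V^{an}$, within itself, into the subspace of absolute values on the field $k(Y)$. That subspace is contracted to the trivial absolute value by $|\cdot|\mapsto|\cdot|^\lambda$, where $\lambda$ goes from $1$ to $0$. Neither homotopy involves a choice.
\end{proof}

\begin{Cor}\label{smoothpair}
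If $Y$ is smooth and projective and $W\subset Y$ is smooth and closed, then $(Y,W)$ is good.
\end{Cor}

\begin{proof}
We may assume that $Y$ is connected. Apply (T1) to $N=\{\delta<\frac14\}$ and the homotopy $(x,\lambda)\mapsto h(x,2\lambda\delta(x))$.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Proposition~\ref{intro_cof}]
Goodness passes to open subschemes, so we may take $Y$ projective. We show by induction on $\dim Z$ that $(Y\times T,Z\times T)$ is good for all smooth projective $Y$ and $T$ and all closed $Z\subset Y$. The empty case is trivial. By (T2) and the induction hypothesis we may add the components of $Z$ one at a time, so we assume that $Z$ is integral.

Choose a resolution $\widetilde Z\to Z$ with $\widetilde Z\subset\PP^l$. Its rational inverse is given by homogeneous forms $g_0,\dots,g_l$ of one degree on $Y$, not all zero on $Z$. After raising the degree and appending equations of $Z$, which enlarges $l$, we may assume that the common zero set $Z_1$ of the $g_i$ is a proper subset of $Z$. Embed $\widetilde Z$ in $P=Y\times\PP^l$ as a graph, and put
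\[
Y'=\{(y,v)\in P: v_ig_j(y)=v_jg_i(y)\text{ for all }i,j\}.
\]
The projection $Y'\to Y$ is surjective and is an isomorphism over $Y\setminus Z_1$. The preimage of $Z$ is
\[
C=\widetilde Z\cup(Z_1\times\PP^l).
\]

The following closed subschemes form good pairs with $P\times T$:
\begin{itemize}
\item $\widetilde Z\times T$, by Corollary~\ref{smoothpair};
\item $Z_1\times\PP^l\times T$, by induction, with $\PP^l\times T$ in place of $T$;
\item their intersection, by induction with $P$ in place of $Y$, since $\widetilde Z\cap(Z_1\times\PP^l)$ has smaller dimension than $Z$.
\end{itemize}
By (T2), the pair $(P\times T,C\times T)$ is good.

Now suppose we are given a continuous map on $(Y\times T)^{an}$ and a homotopy of its restriction to $(Z\times T)^{an}$. Pull them back to $(P\times T)^{an}$ and $(C\times T)^{an}$, extend the homotopy to $(P\times T)^{an}$, and restrict it to $(Y'\times T)^{an}$. The map
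\[
(Y'\times T)^{an}\times[0,1]\to(Y\times T)^{an}\times[0,1]
\]
is a surjection of compact Hausdorff spaces, hence a quotient map. All its non-trivial fibers lie over $(Z\times T)^{an}\times[0,1]$, where our homotopy is a pullback. So the homotopy descends, and this is the required extension.
\end{proof}

\begin{Rem}
In characteristic $0$ this subsection can be skipped. There one can take $E$ in Lemma~\ref{resolve} to be the restriction of a simple normal crossings divisor on a smooth projective compactification of $Y$. Then $(Y,E)$ is good directly by Corollary~\ref{smoothpair} and (T2), and this is the only pair used below.
\end{Rem}

\section{Singular cohomology of analytification}\label{Sec4}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F^\bullet$ be the presheaf of complexes $X\mapsto C^\bullet(X^{an},\Z)$.

\emph{The map.} By Corollary~\ref{contract}, the inclusion of constants $\Z\to F^\bullet$ is a quasi-isomorphism on standard varieties. These cover every scheme (Lemma~\ref{resolve}), so $\Z\to F^\bullet_{cdh}$ is a quasi-isomorphism of complexes of sheaves. Hence $\Z\to I^\bullet$ extends to $F^\bullet_{cdh}$, uniquely up to homotopy. We obtain a morphism of presheaves of complexes
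\[
c\colon F^\bullet\to F^\bullet_{cdh}\to I^\bullet
\]
which is the identity on constants. If $Y$ is standard, then $c_Y$ is a quasi-isomorphism, since both sides reduce to the constants by Corollary~\ref{contract} and Lemma~\ref{smooth_cdh}. The same holds for finite disjoint unions of standard varieties.

\emph{Quasi-projective schemes.} We use induction on $\dim X$, starting with the empty scheme. Neither side sees nilpotents, so let $X$ be reduced, and take the square \eqref{square} given by Lemma~\ref{resolve}. The map $Y^{an}\sqcup Z^{an}\to X^{an}$ is closed and surjective, and it is bijective over the complement of $Z^{an}$. Therefore
\[
X^{an}=Y^{an}\cup_{E^{an}}Z^{an}
\]
as topological spaces. By Proposition~\ref{intro_cof} this is a pushout along a cofibration, hence a homotopy pushout. So $F^\bullet$ takes the square to a homotopy pullback. By (C1), so does $I^\bullet$. The map $c_Y$ is a quasi-isomorphism by the previous step, and $c_Z$ and $c_E$ are quasi-isomorphisms by induction. By the five lemma, so is $c_X$.

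\emph{Arbitrary schemes.} For any Zariski open cover of $X$, each of $F^\bullet(X)$ and $I^\bullet(X)$ is quasi-isomorphic to its total \v Cech complex. For $F^\bullet$ this is the theorem on small simplices, and for $I^\bullet$ it holds by injectivity. If $X$ is separated, an affine cover has affine intersections, so $c_X$ is a quasi-isomorphism. In general an affine cover has separated intersections, and the theorem follows.
\end{proof}

\section{An application to motives}\label{Sec5}

We follow the notation of \cite{MV}. Let $S^\bullet X=\coprod_{t\ge0}S^tX$ be the union of the symmetric powers of $X$, and let $(-)^+$ denote group completion. The objects of $Cor_k$ are the separated $k$-schemes of finite type in which each finite set of points has an affine neighborhood. The morphisms from $U$ to $X$ form the group $\Z_{tr}[X](U)=\Mor(U,S^\bullet X)^+$, and $\mathcal{PS}h_{tr}$ is the category of additive presheaves on $Cor_k$.

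In characteristic $0$ and for smooth $U$, this group is the group of finite correspondences \cite[Theorem 6.8]{Sing}. We write $Sh_{Nis}(cor_k)$ for the category of Nisnevich sheaves with transfers on smooth varieties. For pointed $(X,e)$ we write $\Z_{tr}[X]=\Z\oplus\Z_{tr}[X/e]$.

Let $G$ be a connected commutative algebraic group, and let $G_{n,t}$ be the result of applying $S^t$ to $G$ $n$ times. Thus $G_{n,t}=G^m/\Gamma$, where $m=t^n$ and $\Gamma$ is a group permuting the factors transitively. Addition gives a map $\sigma\colon G_{n,t}\to G$. Adding base points gives the transition maps in
\[
P_n=\colim_t\Z_{tr}[G_{n,t}/e].
\]
The following resolution and its construction are due to Molokov and Vologodsky \cite[Section 5]{MV}. We include the argument for completeness.

\begin{Prop}\label{bar}
The $P_n$ form a simplicial presheaf with transfers which resolves $\underline{G}$, with augmentations $P_n\to\underline{G}$ induced by $\sigma$.
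\end{Prop}

\begin{proof}
For a pointed ind-scheme $X$, the colimit $LX=\colim_tS^tX$ is the free commutative monoid on $X$ with the base point as zero. So $L$ is a monad and $G$ is an $L$-algebra. The bar construction $L^{\bullet+1}G\to G$ is an augmented simplicial commutative monoid, and the unit of $L$ provides an extra degeneracy. Hence, for every $U$, the simplicial monoid $M=(L^{\bullet+1}G)(U)$ is homotopy equivalent to the discrete group $G(U)$.

By Quillen's theorem, a simplicial commutative monoid whose $\pi_0$ is a group is weakly equivalent to its degreewise group completion; see \cite{Quillen} and \cite[Lemmas 2.3 and 2.10, Remark 2.13]{SSV}. So $M^+$ resolves $G(U)$. Since $(LX)(U)^+=\Z_{tr}[X/e](U)$ and $L^nG=\colim_tG_{n,t}$, we have $M_n^+=P_n(U)$. Each simplicial operator is a monoid map $LX\to LX'$. It is determined by a map $X\to LX'$, that is, by correspondences, and so it respects transfers.
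\end{proof}

\begin{proof}[Proof of Theorem~\ref{appl}]
(1) By Hironaka's theorem, $G$ is open in a smooth projective variety $\overline G$, and $\Gamma$ acts on $\overline G^{\,m}$. By Corollary~\ref{contract}, the space $G_{n,t}^{an}=(G^m)^{an}/\Gamma$ is contractible. For every $X$ of finite type we have $\Ext^i_{Sh_{Nis}(cor_k)}(\Z_{tr}[X],\Z)=H^i_{cdh}(X,\Z)$ by \cite[Theorem 14.20]{MVW}. So Theorem~\ref{main} gives $\RHom(\Z_{tr}[G_{n,t}/e],\Z)\simeq0$. Taking the derived limit over $t$ gives $\RHom(P_n,\Z)\simeq0$, and Proposition~\ref{bar} gives $\RHom(\underline{G},\Z)\simeq0$. The statement about motives follows because $\Z$ is $\mathbb{A}^1$-local.

(2) Take $G=A$. The presheaf $\Z_{tr}[A_{n,t}/e]$ is projective in $\mathcal{PS}h_{tr}$, and its maps to $\underline{B}$ are the $\Gamma$-invariant pointed morphisms $A^m\to B$. By rigidity these are homomorphisms. Since $\Gamma$ is transitive, each of them is the composite of the sum map with a unique homomorphism $A\to B$. So $\sigma$ identifies $\RHom(\Z_{tr}[A_{n,t}/e],\underline{B})$ with $\Hom(A,B)$, compatibly in $t$. Hence the augmentation induces $\Hom(A,B)\simeq\RHom(P_n,\underline{B})$ for every $n$. The augmentation commutes with all simplicial operators, so the cosimplicial group $\Hom(P_\bullet,\underline{B})$ is constant. Its cohomology is $\Hom(A,B)$ in degree $0$ and vanishes in all other degrees.
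\end{proof}

\begin{Rem}
Connectedness is implicit in \cite{MV} and cannot be dropped from (1). The sequence $0\to\Z\to\Z\to\Z/2\to0$ shows that $\Ext^1(\Z/2,\Z)\neq0$.
\end{Rem}

\end{document}
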